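\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cut}{\mathsf{cut}}

\title{Linear Erd\H{o}s-P\'osa bounds for immersions and\\ topological minors in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in tournaments, immersions and topological minors have the Erd\H{o}s-P\'osa property with linear bounding functions. Let $H$ be a simple digraph with $h$ vertices and $m$ arcs, and let $k$ be a positive integer. Then every tournament, and more generally every semi-complete digraph, has
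\begin{itemize}[nosep]
\item $k$ arc-disjoint immersion copies of $H$, or $\Oh(h^2k)$ arcs meeting all such copies; and
\item $k$ vertex-disjoint topological minor copies of $H$, or $\Oh((h+m)k)$ vertices meeting all such copies.
\end{itemize}
The hidden constants are absolute. The previous bounds, due to Bo\.zyk and Pilipczuk [DMTCS~'22], were $\Oh_H(k^3)$ and $\Oh_H(k\log k)$, and they asked for tighter ones. Our bounds have the optimal order in $k$ for every $H$ with an arc, and the optimal order in both $k$ and $h$ when $H$ is a complete digraph.
\end{abstract}

\section{Introduction}

A graph that contains $k$ disjoint objects of some kind cannot be cleared of them by fewer than $k$ deletions. Results of Erd\H{o}s-P\'osa type give an approximate converse: in the absence of $k$ disjoint objects, some $f(k)$ deletions suffice. The name comes from the theorem of Erd\H{o}s and P\'osa~\cite{EP} on cycles in undirected graphs, where the best $f$ has order $k\log k$. Robertson and Seymour~\cite{RS} extended the existence of $f$ to minor models of any planar graph $H$, and Reed et al.~\cite{RRST} established it for directed cycles.

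Once $f$ is known to exist, one would like to know how fast it has to grow. For undirected minors this is understood. The order is $k\log k$ if $H$ is planar and has a cycle~\cite{CHJR}, and it is linear if $H$ is a forest~\cite{FJW}. For trees, Dujmovi\'c et al.~\cite{DJMM} also found the optimal dependence on $H$.

\paragraph*{Our contribution.}
We determine the order of growth for immersions and topological minors in tournaments. A copy of $H$ in either sense consists of distinct branch vertices, one for each vertex of $H$, and of directed paths representing the arcs of $H$. The paths are arc-disjoint in an immersion and internally vertex-disjoint in a topological minor; Section~\ref{sec:prelims} has the details. We write $|H|$ for the number of vertices of $H$, and $\|H\|$ for the total number of its vertices and arcs.

\begin{definition}
A function $f$ is a \emph{bounding function for immersions of $H$} if for each positive integer $k$, every tournament without $k$ pairwise arc-disjoint immersion copies of $H$ has a set of at most $f(k)$ arcs whose deletion leaves no immersion copy of $H$.
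\end{definition}

\begin{definition}
A function $f$ is a \emph{bounding function for topological minor copies of $H$} if for each positive integer $k$, every tournament without $k$ pairwise vertex-disjoint topological minor copies of $H$ has a set of at most $f(k)$ vertices whose deletion leaves no topological minor copy of $H$.
\end{definition}

Raymond~\cite{R18} showed that both kinds of bounding functions exist when $H$ is strongly connected. Bo\.zyk and Pilipczuk removed this assumption and obtained polynomial estimates.

\begin{theorem}[\cite{BP}]\label{thm:BP}
Every simple digraph $H$ has a bounding function in $\Oh_H(k^3)$ for immersions, and one in $\Oh_H(k\log k)$ for topological minor copies.
\end{theorem}

The constants in their proof are factorial in $|H|$. For immersions of a strongly connected $H$ they proved the better bound $\Oh(\|H\|^2k^2)$. They posed the problem of tightening these estimates, noting that linear bounds were not excluded. A linear bound for immersions is known when $H$ is the directed triangle: Bessy et al.~\cite{Bessy} proved that a tournament without $k$ arc-disjoint cycles has a feedback arc set of size $\Oh(k)$. We prove linear bounds for all $H$. Throughout the paper, $\Oh(\cdot)$ without a subscript hides only absolute constants.

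\begin{theorem}\label{thm:imm}
Every simple digraph $H$ has a bounding function $f(k)\in\Oh(|H|^2\cdot k)$ for immersions.
\end{theorem}

\begin{theorem}\label{thm:top}
Every simple digraph $H$ has a bounding function $f(k)\in\Oh(\|H\|\cdot k)$ for topological minor copies.
\end{theorem}

Both theorems remain true, and will be proved, with semi-complete digraphs in place of tournaments. As a by-product we show that a semi-complete digraph with no immersion of $H$ has cutwidth $\Oh(|H|^2)$ (Corollary~\ref{cor:ctw}). For dense $H$ this improves the bound $\Oh(\|H\|^2)$ of Fomin and Pilipczuk~\cite{FP}.

The proofs in~\cite{R18,BP} start by bounding the cutwidth or the pathwidth of the tournament by a function of $k$, and then pay this width for each cut they make. Like~\cite{BP}, we sweep a vertex ordering from left to right and collect copies of the strong components of $H$. However, we use no global bound on the width. We try to embed the disjoint union $D$ of $k$ copies of $H$, and we make a cut only when its cost is matched by the part of $D$ embedded at that moment. Where the ordering is narrow, cutting is cheap. Where it is wide, its backward arcs allow us to embed a correspondingly large part of $D$. Paying for each copy by a separator of comparable size is also the principle of~\cite{DJMM}. Moreover, we always search for all the current source components of $D$ at once, which avoids the union over topological orderings taken in~\cite{BP}.

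Immersions bring a further difficulty: after some arcs have been used, what remains is no longer a tournament. We therefore work in arbitrary digraphs and charge the resulting errors to non-adjacent pairs of vertices. The orderings we use are known tools. For immersions we sort the vertices by degree, as in~\cite{FP,BPP}. For topological minors we use median orderings~\cite{HT} and a connection lemma of Benford and Montgomery~\cite{BM}.

Simple examples (Propositions~\ref{prop:imm-lower} and~\ref{prop:top-lower}) show that for large $k$, Theorem~\ref{thm:imm} is tight up to an absolute constant whenever $H$ has $\Omega(|H|^2)$ arcs. The same holds for Theorem~\ref{thm:top} whenever $H$ is a complete digraph or has $\Oh(|H|)$ arcs. We do not determine the best dependence on $H$ for each individual $H$. In particular, we leave open whether $|H|^2$ can be replaced by $\|H\|$ in Theorem~\ref{thm:imm}.

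\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$ and $x_+=\max(x,0)$. Digraphs are finite and have no loops or parallel arcs, but may have pairs of opposite arcs. Paths and cycles are directed. The vertex set and the arc set of $G$ are $V(G)$ and $A(G)$. We use $G[X]$ for induced subgraphs and $G-S$ for the deletion of a set $S$ of vertices or arcs. An arc \emph{enters} a set $X$ if its head is in $X$ and its tail is not. A digraph is \emph{empty} if it has no vertices; $H$ is always nonempty.

A strong component is \emph{trivial} if it has one vertex, and it is a \emph{source component} if no arc enters it. Every vertex of a digraph is reachable from some source component.

\paragraph*{Tournaments and orderings.}
A digraph is \emph{semi-complete} if every two vertices are joined by at least one arc, and it is a \emph{tournament} if they are joined by exactly one. By $K_t$ we denote the digraph on $t$ vertices with all $t(t-1)$ arcs.

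Given an ordering $v_1,\ldots,v_n$ of the vertices of a digraph and $0\le i\le n$, we put $P_i=\{v_1,\ldots,v_i\}$ and let $\cut[i]$ be the set of arcs entering $P_i$. An arc $(v_j,v_i)$ with $j>i$ is \emph{backward}. The \emph{cutwidth} of the digraph is the minimum of $\max_i|\cut[i]|$ over all orderings.

\paragraph*{Immersions and topological minors.}
An \emph{immersion copy} of $H$ in $G$ is given by an injection $\phi\colon V(H)\to V(G)$ and pairwise arc-disjoint paths, one from $\phi(u)$ to $\phi(v)$ for each arc $(u,v)$ of $H$. The vertices $\phi(u)$ are the \emph{branch vertices}. We identify the copy with the union of its branch vertices and paths. It is a \emph{topological minor copy} if no internal vertex of any of the paths is a branch vertex or lies on another of the paths. In both senses, a copy of $H$ contains a copy of each subgraph of $H$, and a copy of a strongly connected digraph is strongly connected.

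\paragraph*{Batches.}
Both proofs embed a digraph $D$ in portions, as follows. Suppose that the vertices of $D$ have positive integer weights, and let $w(Q)$ be the total weight of a set $Q$. For nonempty $D$, let $r(D)$ be the least weight of a source component. A set $Q\subseteq V(D)$ is \emph{initial} if no arc enters it. An initial set is a union of strong components, and if nonempty, it contains a source component. A \emph{$t$-batch} of $D$ is a nonempty initial set $Q$ such that $w(Q)\le t$ and
\[
Q=V(D)\qquad\text{or}\qquad w(Q)+r(D-Q)\ge t.
\]
The vertex set of a source component of weight $t$ is a $t$-batch. Also, a $t$-batch exists for every $t\ge r(D)$: take an inclusion-wise maximal initial set $Q$ of weight at most $t$, and note that adding a source component of $D-Q$ to $Q$ gives an initial set.

\begin{lemma}\label{lem:batches}
For $j\in[q]$, let $Q_j$ be a $t_j$-batch of $D_j$ and let $D_{j+1}=D_j-Q_j$. If $D_{q+1}$ is nonempty, then $t_1+\dots+t_q\le 2w(V(D_1))$.
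\end{lemma}
\begin{proof}
Put $Q_{q+1}=V(D_{q+1})$. For each $j\in[q]$ the set $Q_{j+1}$ contains a source component of $D_{j+1}$, so $t_j\le w(Q_j)+w(Q_{j+1})$. Sum these inequalities over $j$.
\end{proof}

\section{Erd\H{o}s-P\'osa property for immersions}

This section contains the proof of Theorem~\ref{thm:imm}, and here a \emph{copy} means an immersion copy. A copy is \emph{short} if each of its paths has at most four arcs.

We first deal with acyclic $H$, using a theorem of Gir\~ao and Hancock.

\begin{theorem}[Theorem~1.1 of~\cite{GH}]\label{thm:GH}
There is a constant $d$ such that for every $N$, each tournament on at least $dN$ vertices contains an immersion copy of the transitive tournament on $N$ vertices.
\end{theorem}

\begin{lemma}\label{lem:acyclic}
Let $H$ be an acyclic digraph on $h$ vertices. Every semi-complete digraph $T$ with at least $3dh\lceil\sqrt k\rceil$ vertices contains $k$ arc-disjoint copies of $H$.
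\end{lemma}
\begin{proof}
Put $p=\lceil\sqrt k\rceil$. By Theorem~\ref{thm:GH}, $T$ contains a copy of the transitive tournament on $3hp$ vertices. Immersions compose, so it is enough to find $p^2$ arc-disjoint copies of $H$ in this transitive tournament. Split it into consecutive blocks of size $p$, named in order
\[
M_1,M_2,U_1,\ M_3,M_4,U_2,\ \ldots,\ M_{2h-1},M_{2h},U_h,
\]
where $U_i=\{u_{i,a}\colon a\in[p]\}$ and $M_i=\{m_{i,b}\colon b\in[p]\}$. For $i<j$, the block $M_{i+j}$ lies between $U_i$ and $U_j$. Assume that $V(H)=[h]$ and that every arc $(i,j)$ of $H$ has $i<j$. For $(a,b)\in[p]^2$, map each vertex $i$ to $u_{i,a}$ and each arc $(i,j)$ to the path $u_{i,a}\to m_{i+j,b}\to u_{j,a}$. Either arc of this path determines $(i,j,a,b)$, so all the paths are arc-disjoint.
\end{proof}

For the general case we need three lemmas about arbitrary digraphs. Let $G$ be a digraph with vertex set $V$ of size $n$. Let $\rho(v)$ be the number of vertices other than $v$ that are not adjacent to $v$, and put $\rho(X)=\sum_{v\in X}\rho(v)$. An ordered pair of distinct vertices is \emph{missing} if it is not an arc. As in~\cite{BPP}, give an arc \emph{value} $1/2$ if the opposite arc is present, and value $1$ otherwise. The \emph{score} $s(v)$ is the total value of the arcs with head $v$. A \emph{score ordering} is an ordering $v_1,\ldots,v_n$ with $s(v_1)\le\dots\le s(v_n)$. Given one, we define
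\[
g(i)=\sum_{v\in P_i}s(v)-\binom i2\qquad\text{for }0\le i\le n.
\]
For every $Z\subseteq V$, the number $\sum_{v\in Z}s(v)-\binom{|Z|}{2}$ equals the total value of the arcs entering $Z$ minus the number of non-adjacent pairs inside $Z$. This gives the following.

\begin{observation}\label{obs:g}
We have $g(0)=0$ and $g(n)\le 0$. Moreover:
\begin{enumerate}[label=(\alph*),nosep]
\item $|\cut[i]|\le 2g(i)+\rho(P_i)$;
\item at most $g(i)+\rho(P_i)$ pairs in $P_i\times(V\setminus P_i)$ are missing;
\item every $Z\subseteq V$ is entered by at least $\sum_{v\in Z}s(v)-\binom{|Z|}{2}$ arcs.
\end{enumerate}
\end{observation}

The first lemma finds a complete digraph at a peak of $g$. Routing greedily between vertices of similar degree, and examining the pair at which this fails, is an idea also used in~\cite[Section~3]{GH}.

\begin{lemma}\label{lem:peak}
Fix a score ordering of $G$, an integer $p\ge0$, and $\eps\in[0,1/2]$. Let $i\in\{0,\ldots,n\}$ maximize the function $\gamma(j)=g(j)-\eps\,(j-p)_+^2$. Suppose that $t$ is a positive integer with
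\[
g(i)\ge 2^{16}t^2\qquad\text{and}\qquad\rho(P_i)\le t^2.
\]
Then $G$ contains a short copy of $K_t$ whose branch vertices lie in $P_i$.
\end{lemma}
\begin{proof}
Put $\delta=32t$, so that $g(i)\ge64\delta^2$. In particular, $0<i<n$. Write $s_j=s(v_j)$ and $a=s_i$.

We first show that the scores just before position $i$ are close to $a$. Let $e_j=\gamma(j)-\gamma(j-1)$. Then $e_{i+1}\le0$, which gives $s_{i+1}\le i+\eps(2i+1)\le3i$. Hence $g(i)\le3i^2$, and so $i>2\delta$. The second differences of $(j-p)_+^2$ are at most $2$, so $e_{j+1}-e_j\ge s_{j+1}-s_j-2$ for all $j$. Together with $e_{i+1}\le0$ this yields $e_j\le2(i+1-j)-(a-s_j)$ for $j\le i$. Therefore
\[
0\le\gamma(i)-\gamma(i-2\delta)=\sum_{j=i-2\delta+1}^{i}e_j\le2\delta(2\delta+1)-\delta(a-s_{i-\delta}),
\]
and $s_{i-\delta}\ge a-6\delta$. Fewer than $t$ vertices of $P_i$ have $\rho(v)>\delta$. So among the last $\delta$ vertices of $P_i$ we can choose a set $Q$ of $2t$ vertices, each with $\rho(v)\le\delta$ and $a-6\delta\le s(v)\le a$.

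Take a maximal family of arc-disjoint paths of length at most $4$, each joining two distinct vertices of $Q$, with at most one path for each ordered pair. Let $U$ be the set of their arcs. As $|U|<16t^2$, fewer than $t$ vertices are incident with more than $\delta$ arcs of $U$. Choose $t$ vertices of $Q$ incident with at most $\delta$ arcs of $U$ each. If the family has a path for every ordered pair of them, we are done. So suppose that it has no path for the pair $(x,y)$. By maximality, the distance from $x$ to $y$ in $G-U$ exceeds $4$.

Let $B_j$ be the set of vertices at distance at most $j$ from $x$ in $G-U$. Apart from at most $2\delta$ exceptions, each vertex outside $B_1$ sends an arc of value $1$ to $x$. Also, every arc from $B_3$ to $y$ belongs to $U$. Thus
\[
s(x)\ge n-|B_1|-2\delta\qquad\text{and}\qquad s(y)\le n-|B_3|+\delta.
\]
It follows that $|B_3\setminus B_1|\le9\delta$, and that the size $z$ of the set $Z=V\setminus B_2$ satisfies $a-7\delta\le z\le a+2\delta$. An arc entering $Z$ belongs to $U$ or leads from $B_2\setminus B_1$ to $B_3\setminus B_2$. Hence at most $16t^2+(9\delta/2)^2<21\delta^2$ arcs enter $Z$.

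On the other hand, $P_i$ minimizes $\sum_{v\in X}(s(v)-a)$ over all $X\subseteq V$. Put
\[
\psi(u)=au-\binom u2=\tfrac12\left(a+\tfrac12\right)^2-\tfrac12\left(u-a-\tfrac12\right)^2.
\]
By Observation~\ref{obs:g}(c), the number of arcs entering $Z$ is at least
\begin{align*}
\sum_{v\in Z}(s(v)-a)+\psi(z)&\ge\sum_{v\in P_i}(s(v)-a)+\psi(z)=g(i)-\psi(i)+\psi(z)\\
&\ge g(i)-\tfrac12\left(z-a-\tfrac12\right)^2\ge64\delta^2-\tfrac12(8\delta)^2=32\delta^2.
\end{align*}
This is a contradiction.
\end{proof}

For a semi-complete digraph $\rho$ vanishes, so taking $\eps=0$ and using Observation~\ref{obs:g}(a) we obtain:

\begin{corollary}\label{cor:ctw}
A semi-complete digraph with no copy of $K_h$ has cutwidth at most $2^{17}h^2$.
\end{corollary}

The second lemma will connect the part of the embedding already constructed with the part to be constructed later. The later branch vertices are not known in advance, so we prepare paths to all the candidates.

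\begin{lemma}\label{lem:relay}
Let $V$ be partitioned into sets $L,M,N$, and put $\mu=|M|$. Suppose that at most $b$ pairs in $(L\times M)\cup(L\times N)\cup(M\times N)$ are missing, where $b\ge1$ and $24b\le\mu^2$. Then there are sets $L'\subseteq L$, $N'\subseteq N$, and $R\subseteq A(G[L])\cup A(G[N])$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $|R|\le18b$ and $|L\setminus L'|\le8b/\mu$;
\item $R$ contains all arcs of $G[L]$ with tail in $L\setminus L'$, and all arcs of $G[N]$ with head in $N\setminus N'$;
\item there are pairwise arc-disjoint paths $W_{xy}$ from $x$ to $y$, for all $(x,y)\in L'\times N'$, which use no arc of $G[L]$ or $G[N]$ outside $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the missing pairs from the statement \emph{defects}, and let $\lambda(v)$ be the number of defects involving $v$. A vertex $v\in L\cup N$ is \emph{heavy} if $\lambda(v)>\mu/8$, and \emph{light} otherwise. Each of $L$ and $N$ contains at most $8b/\mu$ heavy vertices.

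For a heavy $x\in L$, let $R_x$ consist of $\lambda(x)+\mu$ arcs of $G[L]$ with tail $x$. If there are not that many, let $R_x$ consist of all such arcs and \emph{discard} $x$. For a heavy $y\in N$, do the same with the arcs of $G[N]$ with head $y$. Let $R$ be the union of all these sets, and let $L'$ and $N'$ consist of the vertices of $L$ and $N$ that were not discarded. Since $|R_v|\le9\lambda(v)$, properties (i) and (ii) hold.

If $(x,y)\in L'\times N'$ is an arc, let $W_{xy}$ be this arc. The other pairs are defects, and we treat them one by one. If $x$ is light, put $x'=x$. If $x$ is heavy, choose an unused arc $(x,x')\in R_x$ such that $x'$ is light and has so far been chosen in this way fewer than $\mu/8$ times. This is possible, because more than $\mu$ arcs of $R_x$ are unused, while at most $8b/\mu+8b/\mu\le\mu$ vertices of $L$ are ruled out. Choose $y'\in N$ symmetrically.

Consider a vertex $m\in M$ such that $(x',m)$ is missing or already used. Either $(x',m)$ is itself a defect, or it was used for an earlier defect with first vertex $x'$, or it was used when $x'$ was chosen for a heavy vertex. So there are at most $\lambda(x')+\mu/8+1\le\mu/4+1$ such vertices $m$. The same bound holds for the pairs $(m,y')$. As $\mu\ge5$, there is $m\in M$ for which both $(x',m)$ and $(m,y')$ are unused arcs. Let $W_{xy}$ be the path $x\to x'\to m\to y'\to y$, without the first step if $x'=x$ and without the last step if $y'=y$.
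\end{proof}

The third lemma describes one round of the sweep. Let $\Aa$ be a nonempty family of strongly connected digraphs. A digraph is \emph{$\Aa$-clean} if it is acyclic, or if it contains no copy of any member of $\Aa$. (A nonempty digraph can satisfy the latter condition only when all members of $\Aa$ are non-trivial.) Note that if all cycles of a digraph lie in one $\Aa$-clean subgraph, then the digraph is $\Aa$-clean.

Let $Y\subseteq V$ and $S\subseteq A(G)$. We say that a copy in $G$ is \emph{linked to $Y$ through $S$} if its branch vertices lie outside $Y$, and there are paths $W_{xy}$ from each branch vertex $x$ to each $y\in Y$ such that
\begin{itemize}[nosep]
\item the paths $W_{xy}$ are arc-disjoint from each other and from the copy; and
\item every arc of $G[Y]$ used by the copy or by one of these paths belongs to $S$.
\end{itemize}

\begin{lemma}\label{lem:round}
There is an absolute constant $\kappa$ with the following property. Let $G$ be a nonempty digraph, let $\Aa$ be as above, and let $r$ be the least number of vertices of a member of $\Aa$. Then there are a partition $V=X\cup Y$ with $X\ne\varnothing$ and a set $S\subseteq A(G)$ such that $G-S$ has no arc from $Y$ to $X$, the digraph $G[X]-S$ is $\Aa$-clean, and one of the following holds:
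\begin{enumerate}[label=(\Alph*),nosep]
\item $|S|\le\kappa\,\rho(X)$;
\item $Y=\varnothing$ and $|S|\le\kappa r^2$;
\item there is an integer $t\ge r$ such that $|S|\le\kappa t^2$, and $G$ contains a copy of a $t$-vertex member of $\Aa$, or a short copy of $K_t$, that is linked to $Y$ through $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Lambda=2^{18}$, $c=128\Lambda$, and $\mu=cr$. Fix a score ordering of $G$, and let $p\in\{0,\ldots,n\}$ be the largest index such that
\[
\rho(P_p)\le r^2\qquad\text{and}\qquad g(j)\le\Lambda r^2\quad\text{for all }j\le p.
\]
For each $\alpha$ with $0\le\alpha\le p-\mu$, apply Lemma~\ref{lem:relay} to the partition $(P_\alpha,\,P_{\alpha+\mu}\setminus P_\alpha,\,V\setminus P_{\alpha+\mu})$. By Observation~\ref{obs:g}(b), we may take $b=2(\Lambda+1)r^2$. Call the resulting sets $L'_\alpha,N'_\alpha,R_\alpha$. If $p<\mu$, put $R_0=\varnothing$. Whenever $R_\alpha$ is defined, let $J_\alpha=G[P_\alpha]-R_\alpha$. The digraph $J_0$ is empty, hence $\Aa$-clean.

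If $J_\alpha$ is $\Aa$-clean and $\alpha\le\beta\le n$, we define
\[
S(\alpha,\beta)=R_\alpha\cup\cut[\alpha]\cup\cut[\beta]\cup A(G[P_\beta\setminus P_\alpha]).
\]
After deleting $S(\alpha,\beta)$, no arc enters $P_\beta$, and every cycle within $P_\beta$ lies in $J_\alpha$. So $X=P_\beta$ and $S=S(\alpha,\beta)$ meet the two requirements that precede (A)--(C). By Observation~\ref{obs:g}(a),
\begin{equation}\label{eq:size}
|S(\alpha,\beta)|\le\Oh(r^2)+(\beta-\alpha)^2+2g(\beta)+\rho(P_\beta).
\end{equation}
The two requirements are preserved when arcs are added to $S$. They are also preserved when we move to $X$ some vertices of $V\setminus P_\beta$ that are not heads of any arc of $G[V\setminus P_\beta]-S$, because such vertices lie on no cycle of $G-S$.

\medskip\noindent\emph{Case 1: some $J_\alpha$ is not $\Aa$-clean.}
Take the least such $\alpha$; then $1\le\alpha\le p-\mu$. The digraph $J_\alpha$ contains a copy of a member $C\in\Aa$ all of whose vertices lie on cycles of $J_\alpha$. (If $\Aa$ has a trivial member, use a single vertex of a cycle.) By Lemma~\ref{lem:relay}(ii), these vertices belong to $L'_\alpha$. Put
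\[
Y=N'_\alpha,\qquad X=V\setminus Y,\qquad S=S(\alpha-1,\alpha+\mu)\cup R_\alpha.
\]
The two requirements hold by Lemma~\ref{lem:relay}(ii) and the remark above. The copy is linked to $Y$ through $S$ by Lemma~\ref{lem:relay}(iii), and $|S|=\Oh(r^2)$ by~\eqref{eq:size}. So (C) holds with $t=|C|$.

\medskip
From now on all the digraphs $J_\alpha$ are $\Aa$-clean, and we fix $\alpha=(p-\mu)_+$.

\medskip\noindent\emph{Case 2: $p=n$.}
By~\eqref{eq:size}, (B) holds for $X=V$ and $S=S(\alpha,n)$.

\medskip\noindent\emph{Case 3: $p<n$ and $g(p+1)\le\Lambda r^2$.}
The choice of $p$ implies $\rho(P_{p+1})>r^2$. By~\eqref{eq:size}, (A) holds for $X=P_{p+1}$ and $S=S(\alpha,p+1)$.

\medskip\noindent\emph{Case 4: $p<n$ and $g(p+1)>\Lambda r^2$.}
Put $\eps=c^{-2}$, and let $i\in\{0,\ldots,n\}$ maximize
\[
\gamma(j)=g(j)-\eps\,(j-p-1)_+^2.
\]
Since $\gamma(i)\ge g(p+1)>\Lambda r^2$, we have $i>p$ and $\eps(i-p-1)^2\le g(i)$. Let $t$ be the largest integer with $\Lambda t^2\le g(i)$. Then $t\ge r$ and $g(i)\le4\Lambda t^2$. Put $\beta=\min(i+ct,n)$. We have $\beta-\alpha=\Oh(t)$, and the choice of $i$ gives
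\[
g(\beta)\le\gamma(i)+\eps(\beta-p-1)^2\le g(i)+\eps(i-p-1)^2+2\eps c^2t^2\le9\Lambda t^2.
\]
So $|S(\alpha,\beta)|=\Oh(t^2+\rho(P_\beta))$ by~\eqref{eq:size}. If $\rho(P_\beta)>t^2$, then (A) holds for $X=P_\beta$ and $S=S(\alpha,\beta)$.

Assume then that $\rho(P_\beta)\le t^2$. As $g(i)\ge2^{16}(2t)^2$, Lemma~\ref{lem:peak} provides a short copy of $K_{2t}$ with branch vertices in $P_i$. Its arc set $U$ has size at most $16t^2$. If $\beta=n$, then (C) holds for $X=V$ and $S=S(\alpha,n)$. Otherwise $\beta=i+ct$, and we apply Lemma~\ref{lem:relay} to the digraph $G-U$ and the partition $(P_i,\,P_\beta\setminus P_i,\,V\setminus P_\beta)$. By Observation~\ref{obs:g}(b), the number of relevant missing pairs is at most
\[
g(i)+g(\beta)+2t^2+|U|\le14\Lambda t^2,
\]
so we may take $b=14\Lambda t^2$. We obtain sets $L',N',R$ with $|P_i\setminus L'|\le8b/(ct)\le t$. Thus $L'$ contains $t$ of the branch vertices, and the paths between them form a short copy of $K_t$. Put
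\[
Y=N',\qquad X=V\setminus Y,\qquad S=S(\alpha,\beta)\cup U\cup R.
\]
As in Case 1, the two requirements hold and the copy is linked to $Y$ through $S$. Since $|S|=\Oh(t^2)$, we have (C).
\end{proof}

We can now run the sweep.

\begin{lemma}\label{lem:imm-main}
Let $H$ be a digraph on $h$ vertices that is not acyclic, and let $T$ be a semi-complete digraph without $k$ arc-disjoint copies of $H$. Then there is a set $S$ of $\Oh(h^2k)$ arcs such that $T-S$ contains no copy of $H$.
\end{lemma}
\begin{proof}
Take a maximal family of arc-disjoint short copies of $K_h$ in $T$, and let $F$ be the set of their arcs. The family has fewer than $k$ members, so $|F|\le4h^2k$. Let $G_1=T-F$; this digraph has no short copy of $K_t$ for any $t\ge h$. Let $D_1$ be the disjoint union of $k$ digraphs isomorphic to $H$, with all vertex weights equal to $1$.

For $j=1,2,\ldots$, as long as both $G_j$ and $D_j$ are nonempty, we perform \emph{round $j$}. Apply Lemma~\ref{lem:round} to $G_j$ and the family $\Aa_j$ of source components of $D_j$. This gives sets $X_j,Y_j,S_j$ and an outcome.
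\begin{itemize}
\item If the outcome is (A) or (B), put $G_{j+1}=G_j[Y_j]$ and $D_{j+1}=D_j$.
\item If the outcome is (C), with parameter $t_j$, we call the round \emph{productive}. Note that $r(D_j)\le t_j\le h$. If the copy found is a copy of a source component, let $Q_j$ be the vertex set of this component. Otherwise let $Q_j$ be any $t_j$-batch of $D_j$. In both cases $Q_j$ is a $t_j$-batch, and $G_j$ contains a copy of $D_j[Q_j]$ linked to $Y_j$ through $S_j$. Put $G_{j+1}=G_j[Y_j]-S_j$ and $D_{j+1}=D_j-Q_j$.
\end{itemize}
The sets $X_j$ are nonempty, so the procedure stops, say after $q$ rounds. Let $S=F\cup S_1\cup\dots\cup S_q$.

\begin{claim}\label{cl:nonempty}
$D_{q+1}$ is nonempty. Consequently, $X_1,\ldots,X_q$ form a partition of $V(T)$.
\end{claim}
\begin{clproof}
We check that if $G_{j+1}$ contains a copy of $D_{j+1}$, then $G_j$ contains a copy of $D_j$. This is clear unless round $j$ is productive. In that case, add the linked copy of $D_j[Q_j]$. Every arc of $D_j$ not yet represented leads from $Q_j$ to $V(D_{j+1})$, and we represent it by the path $W_{xy}$ between the corresponding branch vertices. Different arcs get different paths, and nothing that we add uses an arc of $G_{j+1}$.

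So if $D_{q+1}$ were empty, then $T$ would contain a copy of $D_1$, and hence $k$ arc-disjoint copies of $H$.
\end{clproof}

\begin{claim}
$|S|=\Oh(h^2k)$.
\end{claim}
\begin{clproof}
By Lemma~\ref{lem:batches} and Claim~\ref{cl:nonempty}, the productive rounds satisfy $\sum t_j\le2hk$. Together they contribute at most $\kappa\sum t_j^2\le2\kappa h^2k$ arcs. Outcome (B) occurs at most once and contributes at most $\kappa h^2$ arcs.

Two vertices that are non-adjacent in some $G_j$ are joined in $T$ by an arc of $F$ or by an arc of $S_i$ for a productive round $i$. So there are at most $(4+2\kappa)h^2k$ such pairs. As the sets $X_j$ are disjoint, each pair is counted at most twice in $\sum_j\rho(X_j)$, where $\rho(X_j)$ is computed in $G_j$. Hence the rounds with outcome (A) contribute at most $2\kappa(4+2\kappa)h^2k$ arcs.
\end{clproof}

\begin{claim}
$T-S$ contains no copy of $H$.
\end{claim}
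\begin{clproof}
Every arc of $T-S$ with both ends in $V(G_j)$ is an arc of $G_j$. Therefore $T-S$ has no arc from $X_{j'}$ to $X_j$ for $j'>j$, and $T[X_j]-S$ is $\Aa_j$-clean.

Suppose that $T-S$ contains a copy of $H$. Each strong component $C$ of $D_1$ corresponds to a strong component of $H$, whose image in this copy lies in a single set $X_j$. Put $\pi(C)=j$. If $C$ is reachable from $C'$ in $D_1$, then $\pi(C')\le\pi(C)$. If $C$ is non-trivial and $\pi(C)=j$, then $T[X_j]-S$ has a cycle, so it contains no copy of any member of $\Aa_j$. Hence:
\begin{itemize}
\item[$(\ast)$] if $\pi(C)=j$ for some non-trivial $C$, then every source component $C'$ of $D_j$ is non-trivial and satisfies $\pi(C')\ne j$.
\end{itemize}

Call a non-trivial component $C$ \emph{pending} if it is contained in $D_{\pi(C)}$. A pending component exists. Indeed, $H$ is not acyclic, so we may let $j$ be the largest value of $\pi$ on a non-trivial component. By $(\ast)$, any source component $C'$ of $D_j$ is non-trivial. Then $\pi(C')\le j$, so $C'\subseteq D_j\subseteq D_{\pi(C')}$.

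Now take a pending component $C$ with $j=\pi(C)$ as small as possible. Let $C'$ be a source component of $D_j$ from which $C$ is reachable. By $(\ast)$, $C'$ is non-trivial and $\pi(C')<j$. Again $C'\subseteq D_j\subseteq D_{\pi(C')}$, so $C'$ is pending. This contradicts the choice of $C$.
\end{clproof}

The last two claims prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
Let $T$ be a semi-complete digraph without $k$ arc-disjoint copies of $H$. If $H$ has no arcs, then a single copy may be repeated $k$ times, so $T$ has no copy and nothing needs to be deleted. If $H$ is acyclic and has an arc, then $|T|=\Oh(|H|\sqrt k)$ by Lemma~\ref{lem:acyclic}, and we delete all $\Oh(|H|^2k)$ arcs of $T$. In the remaining case we use Lemma~\ref{lem:imm-main}.
\end{proof}

We end the section with a lower bound. Let $T_q$ be any tournament whose vertex set consists of three parts $V_1,V_2,V_3$ of size $q$, and which has all arcs from $V_1$ to $V_2$, from $V_2$ to $V_3$, and from $V_3$ to $V_1$.

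\begin{proposition}\label{prop:imm-lower}
If $H$ has $h$ vertices and $m\ge1$ arcs, then every bounding function for immersions of $H$ satisfies $f(k)>mk/60$ for all $k\ge100h^2/m$.
\end{proposition}
\begin{proof}
Let $q=\lfloor\sqrt{2mk}/3\rfloor$. Then $q\ge4h$, and hence $q\ge\frac45\cdot\frac{\sqrt{2mk}}{3}$ and $q^2/8>mk/60$. The tournament $T_q$ has fewer than $mk$ arcs, so it has no $k$ arc-disjoint copies of $H$.

Delete any set of at most $q^2/8$ arcs. At least $q/2$ vertices of $V_1$ lose at most $q/4$ of their arcs to and from the other parts. Choose $h$ of them as branch vertices. We greedily represent the arcs of $H$ by paths $x\to u\to v\to y$ with $u\in V_2$ and $v\in V_3$. At each step, at least $q-q/4-h\ge q/2$ vertices $u$ are joined to $x$ by an available arc, and likewise for $v$ and $y$. Of the at least $q^2/4$ resulting arcs $(u,v)$, at most $q^2/8+h^2<q^2/4$ are deleted or used. So a copy of $H$ survives.
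\end{proof}

\section{Erd\H{o}s-P\'osa property for topological minors}

We turn to Theorem~\ref{thm:top}; in this section a \emph{copy} means a topological minor copy. The sweep is simpler here, because deleting vertices keeps a digraph semi-complete. Acyclic digraphs $H$ need no separate treatment.

A \emph{median ordering} of a semi-complete digraph is an ordering $v_1,\ldots,v_n$ with the fewest backward arcs. For $i<j$, the vertex $v_i$ sends arcs to at least half of $v_{i+1},\ldots,v_j$, since otherwise moving $v_i$ just after $v_j$ would improve the ordering. Symmetrically, $v_j$ receives arcs from at least half of $v_i,\ldots,v_{j-1}$. For tournaments, the next lemma is due to Benford and Montgomery~\cite{BM}, with a better constant. We give a proof that covers semi-complete digraphs.

\begin{lemma}\label{lem:median}
In a median ordering of a semi-complete digraph, let $u$ precede $v$, with $\ell\ge100$ vertices strictly between them. For every set $Z$ of at most $\ell/100$ vertices, there is a path from $u$ to $v$ of length at most $3$ with no internal vertex in $Z$.
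\end{lemma}
\begin{proof}
Suppose not, and let $I$ be the set of vertices strictly between $u$ and $v$. Let $I_u$ consist of the out-neighbours of $u$ in $I\setminus Z$, and $I_v$ of the in-neighbours of $v$ in $I\setminus Z$. These sets are disjoint and no arc leads from $I_u$ to $I_v$. Each has size at least $\ell/2-|Z|$, so $I_0=I\setminus(I_u\cup I_v)$ has size at most $\ell/50$.

The first $\lfloor\ell/2\rfloor$ vertices of $I$ include at least $(\ell-1)/4-|Z|\ge\ell/5$ vertices of $I_u$. Similarly, the last $\lfloor\ell/2\rfloor$ include at least $\ell/5$ vertices of $I_v$. So at least $\ell^2/25$ arcs from $I_v$ to $I_u$ are backward. Rearrange $I$ as $I_v,I_0,I_u$, keeping the order within each set. All these arcs cease to be backward, and at most $|I_0|\ell\le\ell^2/50$ arcs become backward. This is a contradiction.
\end{proof}

The following is the counterpart of Lemma~\ref{lem:round}. From now on, the weight of a vertex of $D$ is its out-degree plus one. Thus $w(V(D))=\|D\|$, and removing an initial set does not change the weights of the remaining vertices.

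\begin{lemma}\label{lem:top-round}
Let $D$ be a nonempty digraph, and let $T$ be a semi-complete digraph that contains a copy of some source component of $D$. Then there are an integer $t$, a $t$-batch $Q$ of $D$, and a partition $V(T)=X\cup S\cup Y$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $|S|=\Oh(t)$ and no arc leads from $Y$ to $X$;
\item $T[X]$ contains no copy of any source component of $D$;
\item if $T[Y]$ contains a copy of $D-Q$, then $T$ contains a copy of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=r(D)$ and $\Lambda=2000$, and fix a median ordering $v_1,\ldots,v_n$ of $T$. For $0\le j\le n$, let $Z_j$ be a smallest set of vertices meeting all arcs of $\cut[j]$, and put
\[
\nu(j)=|Z_j|,\qquad X_j=P_j\setminus Z_j,\qquad Y_j=V(T)\setminus(P_j\cup Z_j).
\]
No arc leads from $Y_j$ to $X_j$, so all arcs from $X_j$ to $Y_j$ are present. By K\H{o}nig's theorem, $\cut[j]$ contains $\nu(j)$ pairwise vertex-disjoint arcs.

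Let $p+1$ be the least index such that $\nu(p+1)>\Lambda r$ or $T[X_{p+1}]$ contains a copy of a source component of $D$. It exists because $X_n=V(T)$, and clearly $p\ge0$. We will always choose $X\subseteq X_p$, which ensures (ii).

\medskip\noindent\emph{Case 1: $\nu(p+1)\le\Lambda r$.}
Then $T[X_{p+1}]$ contains a copy of a source component. Let $Q$ be the vertex set of this component and let $t=w(Q)\ge r$. Put $X=X_p\cap X_{p+1}$ and $Y=Y_{p+1}$. The set $S$ of remaining vertices is contained in $Z_p\cup Z_{p+1}\cup\{v_{p+1}\}$, so (i) holds. For (iii), represent each arc of $D$ leaving $Q$ by a single arc from $X_{p+1}$ to $Y$.

\medskip\noindent\emph{Case 2: $\nu(p+1)>\Lambda r$.}
Let $i$ maximize $\nu(j)-j/20$ over $p+1\le j\le n$. Put $\omega=\nu(i)$ and $\beta=\min(i+20\omega,n)$. Comparing $i$ with $p+1$ and with $\beta$, we get
\[
\omega>\Lambda r,\qquad i-p-1\le20\omega,\qquad\nu(\beta)\le2\omega.
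\]
Let $t=\lfloor\omega/\Lambda\rfloor\ge r$ and let $Q$ be a $t$-batch of $D$. By the definition of the weights, $|Q|$ plus the number of arcs with tail in $Q$ is at most $t$.

We construct a copy of $D[Q]$. Its branch vertices are the last $|Q|$ vertices of $P_i$; note that $i\ge\omega\ge t$. Among $\omega$ vertex-disjoint arcs of $\cut[i]$, at least $\omega-1250t\ge t$ have no endpoint $v_j$ with $i-625t<j\le i+625t$. Assign a different one of these, say $(a_e,b_e)$, to each arc $e$ of $D[Q]$. If $e$ should be represented by a path from $x$ to $y$, we use a path from $x$ to $a_e$, then the arc $(a_e,b_e)$, and then a path from $b_e$ to $y$. We find these connecting paths one at a time using Lemma~\ref{lem:median}, avoiding the branch vertices, the endpoints of all assigned arcs, and the earlier paths. This is possible, because $x$ precedes $a_e$ and $b_e$ precedes $y$, in each case with at least $624t$ vertices in between, while at most $6t$ vertices have to be avoided. The copy has at most $6t$ vertices.

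Suppose that $\beta<n$. Then each branch vertex sends arcs to at least $(\beta-i)/2=10\omega$ vertices of $P_\beta$. At least $8\omega-6t\ge t$ of them lie in $X_\beta$ and outside the copy. So for each arc $e$ of $D$ leaving $Q$, we can choose a different such out-neighbour $z_e$ of the branch vertex that represents the tail of $e$. If $\beta=n$, we choose no vertices $z_e$.

Let $U$ consist of the vertices of the copy and the vertices $z_e$, so $|U|\le7t$. Put $X=X_p\cap X_\beta$ and $Y=Y_\beta\setminus U$. The set $S$ of remaining vertices is contained in $Z_p\cup Z_\beta\cup(P_\beta\setminus P_p)\cup U$, which has size $\Oh(\omega)=\Oh(t)$. This gives (i). To see (iii), suppose that $T[Y]$ contains a copy of $D-Q$. If $\beta=n$, then $Y$ is empty, so $Q=V(D)$ and we already have a copy of $D$. Otherwise each $z_e$ sends an arc to every vertex of $Y$, and we represent each arc $e$ leaving $Q$ by a path of length $2$ through $z_e$.
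\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $T_1$ be a semi-complete digraph without $k$ vertex-disjoint copies of $H$. Equivalently, $T_1$ has no copy of the disjoint union $D_1$ of $k$ digraphs $H_1,\ldots,H_k$ isomorphic to $H$. As long as $T_j$ contains a copy of a source component of $D_j$, apply Lemma~\ref{lem:top-round} to obtain $t_j,Q_j,X_j,S_j,Y_j$, and put $T_{j+1}=T_j[Y_j]$ and $D_{j+1}=D_j-Q_j$. By (iii), $T_j$ never contains a copy of $D_j$. In particular, every $D_j$ is nonempty. The batches are nonempty, so the procedure stops, say after $q$ rounds. Let $S=S_1\cup\dots\cup S_q$. By Lemma~\ref{lem:batches},
\[
|S|=\Oh(t_1+\dots+t_q)=\Oh(\|D_1\|)=\Oh(\|H\|k).
\]

Suppose that $T_1-S$ contains a copy of $H$. Choose $i\in[k]$ such that $H_i$ intersects $D_{q+1}$, and let $H^j=H_i\cap D_j$. Source components of $H^j$ are source components of $D_j$. We show by induction that $T_j-S$ contains a copy of $H^j$ for every $j\le q+1$. This holds for $j=1$. Consider a copy of $H^j$ in $T_j-S$, where $j\le q$. By (i), the image of each source component lies entirely in $X_j$ or entirely in $Y_j$, and by (ii) it lies in $Y_j$. Every vertex of the copy is reachable from one of these images, so by (i) the whole copy lies in $Y_j$. Hence $T_{j+1}-S$ contains a copy of $H^j$, and therefore of $H^{j+1}$.

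Thus $T_{q+1}$ contains a copy of the nonempty digraph $H^{q+1}$, and so a copy of a source component of $D_{q+1}$. This contradicts the fact that the procedure stopped.
\end{proof}

The tournaments used in Proposition~\ref{prop:imm-lower} give a lower bound in this setting too.

\begin{proposition}\label{prop:top-lower}
If $H$ has $z$ pairs of opposite arcs, then every bounding function for topological minor copies of $H$ satisfies $f(k)\ge(|H|+z)k/3-\|H\|$.
\end{proposition}
\begin{proof}
In a tournament, at least one of any two opposite arcs of $H$ is represented by a path with an internal vertex. So every copy of $H$ has at least $|H|+z$ vertices. Let $q=\lceil(|H|+z)k/3\rceil-1$, and consider the three-part tournament $T_q$ defined before Proposition~\ref{prop:imm-lower}. It has too few vertices to contain $k$ vertex-disjoint copies of $H$. After deleting at most $q-\|H\|$ vertices, each part retains at least $\|H\|$ vertices. We then find a copy of $H$ by placing the branch vertices in $V_1$ and routing each arc through its own vertices of $V_2$ and $V_3$. Hence $f(k)\ge q+1-\|H\|$.
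\end{proof}

\end{document}
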